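\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\cq}[1]{\langle\!\langle #1\rangle\!\rangle}
\newcommand{\uq}[1]{[\![#1]\!]}
\newcommand{\X}{\bigcirc}
\newcommand{\U}{\,\mathcal{U}\,}
\newcommand{\R}{\,\mathcal{R}\,}
\newcommand{\Ag}{\mathbb{A}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\du}{{\sim}}
\newcommand{\ATL}{\ensuremath{\mathsf{ATL}}}
\newcommand{\ATLp}{\ensuremath{\mathsf{ATL}^{+}}}
\newcommand{\ATLs}{\ensuremath{\mathsf{ATL}^{*}}}
\newcommand{\All}{\mathsf{A}}
\newcommand{\Ex}{\mathsf{E}}
\newcommand{\new}{\mathsf{new}}
\newcommand{\old}{\mathsf{old}}
\newcommand{\wri}{\mathsf{write}}
\newcommand{\mk}{\mathsf{mark}}
\newcommand{\rd}{\mathsf{read}}
\newcommand{\ts}{\mathsf{test}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
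\newtheorem{example}[theorem]{Example}

\title{Tableaux with Tight Bounds for Satisfiability Testing and Model Synthesis in the Alternating-time Temporal Logics \ATLp\ and \ATLs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a tableau method for constructive satisfiability testing in the full logic \ATLs, with matching lower bounds. In an \ATLp\ formula of length $n$, only the universal path quantifiers lying under a temporal operator cost more than a single exponential. Let their objectives contain $k_1,\dots,k_r$ until and release formulae, and put $P=\prod_j(D(k_j)-1)$, where $D(k)$ is the $k$th Dedekind number. The method runs in time $2^{O(n)}P^2$ and builds models with $2^{O(n)}P$ states. For all $k_1,\dots,k_r$ some formula needs $P$ states, and for some $\varepsilon>0$ no algorithm runs in time $2^{\mathrm{poly}(n)}P^{\varepsilon}$. In particular, arbitrary \ATLp\ objectives for non-empty coalitions keep satisfiability in EXPTIME. In \ATLs, $u$ objectives with nested temporal operators, each having at most $w$ temporal subformulae up to duality, add a factor $(u+1)^{O(u2^w)}$. The order of this exponent is optimal.
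\end{abstract}

\noindent keywords: alternating-time temporal logics, satisfiability, tableaux, model synthesis, Dedekind numbers, lower bounds

\section{Introduction}

The alternating-time temporal logic \ATLs\ \cite{AHK} describes what coalitions of agents can achieve in concurrent games. Its formula $\cq{A}\Phi$ asserts that the coalition $A$ can enforce the linear-time objective $\Phi$. In the fragment \ATL\ an objective is a single temporal goal, and in \ATLp\ it is a Boolean combination of such goals. Satisfiability is EXPTIME-complete for \ATL\ \cite{GvD,WLWW}. It is 2EXPTIME-complete for \ATLp\ and \ATLs, by the lower bound of Johannsen and Lange for $\mathsf{CTL}^+$ \cite{JL} and the automata-based upper bound of Schewe \cite{Schewe}. Cerrito, David and Goranko \cite{CDG} developed a tableau method for \ATLp\ that synthesizes models in 2EXPTIME, and in EXPTIME when the Boolean depth of \emph{all} objectives is bounded. David \cite{David} extended it to \ATLs, with a stated bound of 3EXPTIME.

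\medskip
Our contribution is a tableau method for all of \ATLs\ whose cost is tight in a finer sense than completeness for a complexity class. Let $D(k)$ be the number of monotone Boolean functions of $k$ variables. Kleitman \cite{Kleitman} proved that
\begin{equation}\label{eq:kleitman}
\log_2D(k)=(1+o(1))\tbinom{k}{\lfloor k/2\rfloor}.
\end{equation}
For an \ATLp\ formula $\eta$ of length $n$, let $P(\eta)$ be the product of the numbers $D(k)-1$ over its subformulae $\cq{\emptyset}\Phi$ and $\uq{\Ag}\Phi$ that lie under a temporal operator. Here $\Ag$ is the set of all agents and $k$ counts the until and release goals of $\Phi$. We prove the following.
\begin{enumerate}
\item Every satisfiable \ATLp\ formula has a model with $2^{O(n)}P(\eta)$ states, and the method finds one, or reports unsatisfiability, in time $2^{O(n)}P(\eta)^2$ (Theorem~\ref{thm:upper}). The objectives of all other quantifiers may thus be arbitrary without leaving EXPTIME.
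\item The factor $P(\eta)$ in the model size is exact (Theorem~\ref{thm:size}). A fixed power of it is unconditionally necessary in the running time (Theorem~\ref{thm:time}).
\item For \ATLs\ the same method works in 2EXPTIME. The additional factor is $(u+1)^{O(u2^w)}$, with $u,w$ as in the abstract, and the order of this exponent cannot be lowered (Theorems~\ref{thm:upper} and~\ref{thm:star}).
\end{enumerate}
Membership of \ATLs\ in 2EXPTIME is Schewe's theorem; what we add is the finer upper bounds and their optimality. For comparison, the exponential closure in \cite{CDG} is illustrated there by $\cq{1}(p_1\U q_1\land\dots\land p_k\U q_k)$. This formula contributes nothing to $P(\eta)$, wherever it occurs positively.

Several ingredients come from earlier work. The treatment of a single step follows \cite{GvD,GS}, and the idea of giving different strategies different actions is close to the explicit models of \cite{Schewe}. Tableau nodes are combined with deterministic automata in \cite{FLL}. The status of \ATLp\ goals along a play is recorded in \cite{BJ,GKR}, and pending obligations are treated as Boolean functions in \cite{EKS}. Further sources are named where they are used.

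\medskip
Section~\ref{sec:prelim} fixes the terminology. Section~\ref{sec:mon} constructs the automata that follow objectives along a play, and Section~\ref{sec:tab} presents the tableau. Soundness is proved in Section~\ref{sec:sound}, and completeness and the upper bounds in Section~\ref{sec:compl}. Section~\ref{sec:lower} contains the lower bounds, and Section~\ref{sec:concl} concludes.

\section{Preliminaries}\label{sec:prelim}

\subsection{Concurrent game models, strategies and co-strategies}

Let $\Ag$ be a finite non-empty set of agents. A \emph{concurrent game model} (CGM) consists of states labelled by sets of propositions, a non-empty set of actions for each agent at each state, and a function assigning a successor to each state and action profile. A \emph{play} is an infinite sequence of successive states, and a \emph{history} is a finite one.

For $A\subseteq\Ag$, an \emph{$A$-strategy} assigns a joint action of $A$ to each history. An \emph{$A$-co-strategy} assigns a joint action of $\Ag\setminus A$ to each history and each joint action of $A$. A play is \emph{consistent} with a strategy or co-strategy if each of its steps is produced by some profile that obeys it.

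\subsection{The logic \ATLs\ and its parameters}

State formulae $\varphi$ and path formulae $\Phi$ are in negation normal form:
\begin{align*}
\varphi&::=\top\mid\bot\mid p\mid\neg p\mid\varphi\land\varphi\mid\varphi\lor\varphi\mid\cq{A}\Phi\mid\uq{A}\Phi,\\
\Phi&::=\varphi\mid\Phi\land\Phi\mid\Phi\lor\Phi\mid\X\Phi\mid\Phi\U\Phi\mid\Phi\R\Phi .
\end{align*}
Path formulae have their usual meaning on plays, and $\Diamond\Phi=\top\U\Phi$, $\Box\Phi=\bot\R\Phi$. The \emph{quantified formula} $\cq{A}\Phi$, respectively $\uq{A}\Phi$, holds at a state if some $A$-strategy, respectively $A$-co-strategy, makes its \emph{objective} $\Phi$ true on all consistent plays from that state. We call such a strategy or co-strategy a \emph{witness}.

The \emph{dual} $\du\Phi$ is obtained by exchanging $\top$ with $\bot$, $p$ with $\neg p$, $\land$ with $\lor$, $\mathcal U$ with $\mathcal R$, and $\cq{A}$ with $\uq{A}$. By the determinacy of Borel games \cite{Martin}, it is equivalent to the negation of $\Phi$. Other negations and implications abbreviate their negation normal forms.

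As in \cite{CDG}, models have exactly the agents $\Ag$, and coalitions are written as bit vectors. The variants of satisfiability that allow further agents reduce to this one by adding one agent. Throughout, $\eta$ is the input state formula and $n$ is its length.

The \emph{leaves} of an objective $\Phi$ are its maximal subformula occurrences of the form $\varphi$ or $\X\varphi$, with $\varphi$ a state formula. Its \emph{atoms} are the formulae with main operator $\X$, $\mathcal U$ or $\mathcal R$ that occur in $\Phi$ neither as leaves nor inside leaves. Let $\ell(\Phi)$ be the size of the syntax tree of $\Phi$ with each leaf contracted to one node. Every node of the syntax tree of $\eta$ has at most one nearest quantifier strictly above it, so
\begin{equation}\label{eq:sum}
\textstyle\sum\ell(\Phi)\le n,
\end{equation}
where the sum is over the quantified subformulae of $\eta$.

\begin{definition}
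An objective is \emph{flat} if all its atoms have the form $\varphi\U\psi$ or $\varphi\R\psi$ with state formulae $\varphi,\psi$. The \emph{width} of a flat objective is the number of its atoms. The \emph{rank} of any objective is the number of its atoms when an atom and its dual are counted once. We apply these terms also to quantified formulae.

Formulae $\cq{\emptyset}\Phi$ and $\uq{\Ag}\Phi$ are \emph{universal}. A state subformula of $\eta$ is \emph{nested} if it has an occurrence in the scope of a temporal operator. We put
\[
P(\eta)=\prod_{\xi}\bigl(D(\mathrm{width}(\xi))-1\bigr),
\]
where $\xi$ ranges over the flat, nested, universal subformulae of $\eta$.
\end{definition}

The logic \ATLp\ is the fragment in which all objectives are flat. A universal formula says that its objective holds on all plays.

\begin{example}\label{ex:run}
Let $\Phi=\bigvee_{i\le k}(a_i\land\Box\neg t_i)$ and $\Ag=\{1,2\}$. Consider
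\[
\theta=\cq{\emptyset}\Box(p\to\cq{\emptyset}\Phi),\qquad
\vartheta=\cq{\emptyset}\Box(p\to\cq{1}\Phi).
\]
Then $P(\theta)=D(k)-1$ and $P(\vartheta)=1$.
\end{example}

\section{Monitoring of objectives}\label{sec:mon}

A \emph{valuation} for $\Phi$ assigns $0$ or $1$ to each leaf formula. On a sequence $v_0v_1\dots$ of valuations we evaluate $\Phi$ as a linear-time formula whose propositions are the leaves. Its truth is monotone in the values of the leaves. A valuation $v$ is \emph{coherent} if $v(\lambda)\ne v(\du\lambda)$ whenever both $\lambda$ and $\du\lambda$ occur as leaves inside atoms. On coherent sequences, dual atoms have opposite truth values.

Our automata are deterministic and emit a positive integer, the \emph{priority}, on each transition. A sequence of priorities is \emph{accepting} if the largest one occurring infinitely often is even.

\begin{definition}
A \emph{monitor} for $\Phi$ is an automaton reading pairs $(v,b)$, where $v$ is a valuation and $b\in\{0,1\}$. Its priorities lie in $\{1,\dots,d\}$ for an even $d$, the \emph{top priority}. It must accept a sequence $(v_0,b_0)(v_1,b_1)\dots$ with coherent $v_t$ if and only if $\Phi$ holds at every position $t$ with $b_t=1$.
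\end{definition}

\subsection{Flat objectives}

Suppose that the truth values of the arguments of an atom are known at some position. We say that $\Psi\U\Psi'$ is \emph{resolved} there to $1$ if $\Psi'$ is true, and to $0$ if both arguments are false. Dually, $\Psi\R\Psi'$ is resolved to $0$ if $\Psi'$ is false, and to $1$ if both are true. The \emph{default} value is $0$ for $\mathcal U$ and $1$ for $\mathcal R$. The truth value of such an atom at $t$ is the value of its first resolution at or after $t$, or its default if there is none.

The next construction uses breakpoints, as in \cite{MH}. The usual breakpoint construction would store a second Boolean function. We show that a set of atoms suffices, which is what makes our bound exact.

\begin{lemma}\label{lem:flat}
A flat objective $\Phi$ of width $k$ has a monitor with top priority $2$ and $2^kD(k)$ states. Only $2^{O(\ell(\Phi))}$ of them are reachable by inputs with $b_t=0$ for all $t>0$.
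\end{lemma}

\begin{proof}
Number the atoms $1,\dots,k$. Substituting a valuation $v$ for the leaves outside the atoms turns $\Phi$ into a monotone function $g_v:\{0,1\}^k\to\{0,1\}$. Let $\rho_v:\{0,1\}^k\to\{0,1\}^k$ set each coordinate resolved by $v$ to its resolved value and copy the others. If $x_t$ is the vector of truth values of the atoms at $t$, then $x_t=\rho_{v_t}(x_{t+1})$, and the value of $\Phi$ at $t$ is $g_{v_t}(x_t)$. Let $e$ be the vector of defaults, and let $e^W$ be $e$ with the coordinates in $W$ set to $1$.

A state is a pair $(f,W)$ of a monotone function and a set of atoms, initially $(1,\emptyset)$. On reading $(v,b)$ put
\[
f'=\begin{cases}(f\land g_v)\circ\rho_v&\text{if }b=1,\\ f\circ\rho_v&\text{if }b=0,\end{cases}
\qquad W'=W\cup\{i\mid v\text{ resolves }i\}.
\]
If $f'(e^{W'})=1$, emit $2$ and move to $(f',\emptyset)$. Otherwise emit $1$ and move to $(f',W')$.

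Let $f_t$ be the function held before position $t$ is read. By induction, $f_t(x_t)=1$ if and only if $\Phi$ holds at all $s<t$ with $b_s=1$. Let $L$ be the set of atoms resolved infinitely often, and choose $t_0$ so that no other atom is resolved from $t_0$ on. For $t\ge t_0$ the vector $x_t$ agrees with $e$ outside $L$, so $x_t\le e^L$.

Suppose that $\Phi$ holds at all required positions. Then $f_t(e^L)=1$ for $t\ge t_0$. If $2$ were emitted only finitely often, we would eventually have $W'\supseteq L$ and so $f'(e^{W'})=1$, a contradiction.

Conversely, suppose that $f_{t_1}(x_{t_1})=0$ for some $t_1\ge t_0$. Choose $t_2\ge t_1$ so that every atom in $L$ is resolved in $[t_1,t_2)$. Let $t\ge t_2$, and let $y$ agree with $e$ outside $L$. Then $\rho_{v_{t_1}}\circ\dots\circ\rho_{v_{t-1}}(y)=x_{t_1}$, and hence $f_t(y)\le f_{t_1}(x_{t_1})=0$. Once $2$ has been emitted after $t_2$, we always have $W'\subseteq L$, so $e^{W'}$ is such a $y$. Thus $2$ is never emitted again.

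Finally, if $b_t=0$ for all $t>0$, then $f$ is the constant $1$, or some $g_v$ with some of its arguments fixed. There are at most $1+2^{\ell(\Phi)}3^k$ such functions, and $k\le\ell(\Phi)$.
\end{proof}

\begin{example}
Start the objective of Example~\ref{ex:run} at several positions, where the true $a_i$ form the sets $S_1,\dots,S_h$ and no $t_i$ has yet occurred. The monitor then stores $\bigwedge_{j\le h}\bigvee_{i\in S_j}x(i)$, which can be any monotone function. If it is started only once, it stores a single clause.
\end{example}

\subsection{Arbitrary objectives}

For general objectives we remove the atoms one at a time, in the spirit of the method of Courcoubetis and Yannakakis for Markov chains \cite{CY}.

\begin{lemma}\label{lem:deep}
An objective $\Phi$ of rank $w$ has a monitor with at most $2^{5\cdot2^w}$ states and top priority $2^{w+1}$.
\end{lemma}

\begin{proof}
Choose atoms $\alpha_1,\dots,\alpha_w$ representing all atoms up to duality, in order of increasing number of temporal operators. On a coherent input, the values of the arguments of $\alpha_i$ at a position are determined by the valuation and the values of $\alpha_1,\dots,\alpha_{i-1}$ there.

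For $i=w,\dots,0$ we build an automaton $B_i$ whose letters carry $i$ additional bits. When these bits are the truth values of $\alpha_1,\dots,\alpha_i$, it will accept exactly as a monitor should. The automaton $B_w$ has two states. It emits $2$ until it reads a letter with $b=1$ that makes $\Phi$ false, and emits $1$ from then on.

Let $B_i$ have top priority $d$. A state of $B_{i-1}$ is a tuple $(q^0,\mu^0,q^1,\mu^1)$ of two states and two priorities of $B_i$. Initially both $q^\gamma$ are the initial state and $\mu^\gamma=1$. Let $a$ be the current letter.

\emph{Case 1: $\alpha_i=\X\Psi$.} Let $\beta$ be the value of $\Psi$ given by $a$, and emit $\mu^\beta$. For $\gamma=0,1$, let the new $(q^\gamma,\mu^\gamma)$ be the state and priority that $B_i$ produces from $q^\beta$ on $(a,\gamma)$. Since $\beta$ is the value of $\alpha_i$ at the previous position, $B_{i-1}$ emits the priorities of the correct run of $B_i$, one step late.

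\emph{Case 2: $\alpha_i$ is an until or a release.} For $\gamma=0,1$, advance $q^\gamma$ on $(a,\gamma)$, obtaining a priority $\pi^\gamma$, and replace $\mu^\gamma$ by $\max(\mu^\gamma,\pi^\gamma)$. If $a$ resolves $\alpha_i$ to $\beta$, emit $d+\mu^\beta$, and then set both states to $q^\beta$ and both $\mu^\gamma$ to $1$. Otherwise emit $\pi^\varepsilon$, where $\varepsilon$ is the default of $\alpha_i$.

Cut the input after each resolution. On each finite segment $\alpha_i$ is constant, with the value of the resolution that ends the segment. So $B_{i-1}$ knows the state of the correct run of $B_i$ at each cut, and there it emits $d$ plus the largest priority of that run in the segment. With infinitely many cuts, the limit superior of the priorities is therefore increased by the even number $d$. With finitely many, $\alpha_i$ has its default value after the last cut, and both automata emit the same priorities from then on.

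In both cases $2d$ serves as the new top priority. After $j$ steps it is $2^{j+1}$, and the logarithm $z_j$ of the number of states satisfies $z_0=1$ and $z_{j+1}=2(z_j+j+1)$. Hence $z_w\le2^w\bigl(1+\sum_{j\ge0}(j+1)2^{-j}\bigr)=5\cdot2^w$.
\end{proof}

Several monitors are combined by a counter, or by a latest appearance record \cite{GH}.

\begin{lemma}\label{lem:comb}
There is an automaton that reads $h\ge1$ sequences of priorities from $\{1,\dots,d\}$ in parallel and accepts if and only if all of them are accepting. It has at most $h^{hd}$ states and priorities at most $2hd+1$. If $d=2$, then $h$ states and the priorities $1,2$ suffice.
\end{lemma}

\begin{proof}
For $d=2$, wait for each sequence in turn to show $2$, and emit $2$ whenever this happens.

In general, keep a list of all pairs $(j,c)$ with $j\le h$ and $c\le d$, in which the pairs with the same $j$ appear in increasing order of $c$. Such a list is determined by its first components. A pair $(j,c)$ is \emph{hit} if the current priority of sequence $j$ is at least $c$. Let $i$ be the last position of a hit pair, and let $c_j$ be the largest $c$ such that $(j,c)$ is among the first $i$ pairs. Emit $2i$ if all $c_j$ are even, and $2i+1$ otherwise. Then move the hit pairs to the front, preserving their order.

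The $I$ pairs that are hit infinitely often eventually occupy the first $I$ positions. From then on $i\le I$, with equality infinitely often. When $i=I$, each $c_j$ is the limit superior of sequence $j$.
\end{proof}

\section{Tableau-based decision procedure for \ATLs}\label{sec:tab}

The procedure has a construction phase and an elimination phase. As in \cite{GS,CDG}, the graph alternates between states and prestates. Here a state also records the progress of each objective.

\subsection{Construction phase}

Let $cl$ be the set of state subformulae of $\eta$, and let $cl^\circ$ be the set of nested ones. For $Y\in\{cl,cl^\circ\}$, a \emph{$Y$-type} is a set $\Delta\subseteq Y$ such that:
\begin{itemize}
\item $\bot\notin\Delta$;
\item $\Delta$ contains both components of each of its conjunctions, and some component of each of its disjunctions;
\item if $\varphi,\du\varphi\in Y$, then exactly one of them is in $\Delta$.
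\end{itemize}
A pair of types $(\Delta,\Delta')$ induces a valuation: a leaf $\varphi$ gets the value $1$ if and only if $\varphi\in\Delta$, and a leaf $\X\varphi$ if and only if $\varphi\in\Delta'$. This valuation is coherent, since the state formulae inside atoms are nested.

Give each quantified subformula $\xi$ a monitor for its objective, from Lemma~\ref{lem:flat} if $\xi$ is flat and from Lemma~\ref{lem:deep} otherwise. Let $u$ be the number of non-flat $\xi$. We define one further automaton, the \emph{combiner}. It first merges the priorities of the flat monitors by the counter of Lemma~\ref{lem:comb}; if there are none, this gives the constant priority $2$. If $u>0$, it then merges the result with the other $u$ sequences by the general construction of that lemma.

A \emph{state} is a tuple $s=(\Delta,O,(q_\xi)_\xi,c)$. Here $\Delta$ is a type, $O$ is a set of non-universal quantified subformulae, the $q_\xi$ are monitor states, and $c$ is a state of the combiner. It is \emph{initial} if $\Delta$ is a $cl$-type containing $\eta$, $O=\emptyset$, and all automata are in their initial states.

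The \emph{demands} of $s$ are the pairs $(\xi,\new)$, for non-universal quantified $\xi\in\Delta$, and $(\xi,\old)$, for $\xi\in O$. A demand is \emph{enforceable} if $\xi$ has the form $\cq{A}\Phi$ and \emph{unavoidable} if it has the form $\uq{A}\Phi$. In either case $A$ is its coalition. A set $C$ of demands is \emph{compatible} if:
\begin{itemize}
\item its enforceable demands have pairwise disjoint coalitions;
\item it has at most one unavoidable demand, and the coalition of that demand includes those of all the enforceable demands in $C$.
\end{itemize}
The coalition of an enforceable demand is non-empty. Hence \emph{a compatible set contains at most one demand for each $\xi$}. This is why a non-universal formula never accumulates obligations.

Starting from the initial states, we apply two rules until nothing new appears, identifying equal nodes.

\medskip\noindent\textbf{Rule (Next).} For each state $s$ and each compatible set $C$ of its demands, including $\emptyset$, add the \emph{prestate} $(s,C)$ and an edge from $s$ to it.

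\medskip\noindent\textbf{Rule (SR).} For each prestate $(s,C)$ and each $cl^\circ$-type $\Delta'$, add an edge to the state $(\Delta',O',(q'_\xi)_\xi,c')$ defined as follows. The set $O'$ consists of the formulae occurring in the demands of $C$. Let $v$ be the valuation induced by $(\Delta,\Delta')$.
\begin{enumerate}
\item If $\xi$ is universal, its monitor reads $(v,b)$ from $q_\xi$, where $b=1$ if and only if $\xi\in\Delta$.
\item If $(\xi,\old)\in C$, its monitor reads $(v,0)$ from $q_\xi$.
\item If $(\xi,\new)\in C$, its monitor reads $(v,1)$ from its initial state, and the priority is replaced by the top priority.
\item Otherwise the monitor returns to its initial state and emits its top priority.
\end{enumerate}
The combiner reads these priorities and moves to $c'$. The priority that it emits labels the edge.

\medskip
A \emph{branch} is an infinite path $s_0,(s_0,C_0),s_1,(s_1,C_1),\dots$ from an initial state. It is \emph{good} if its priorities are accepting. Its types $\Delta_0,\Delta_1,\dots$ induce a sequence of valuations, on which we evaluate objectives.

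\begin{lemma}\label{lem:branch}
A branch is good if and only if the following hold for every $t$ and every quantified subformula $\xi$, with objective $\Phi$:
\begin{enumerate}
\item[(i)] if $\xi\in\Delta_t$ is universal, then $\Phi$ holds at $t$;
\item[(ii)] if $(\xi,\new)\in C_t$ and $(\xi,\old)\in C_{t'}$ for all $t'>t$, then $\Phi$ holds at $t$.
\end{enumerate}
\end{lemma}

\begin{proof}
The branch is good if and only if the priorities of each $\xi$ are accepting. For universal $\xi$ this is (i). Let $\xi$ be non-universal. If $(\xi,\old)\notin C_t$ for infinitely many $t$, then the top priority recurs and (ii) is vacuous. Otherwise there is a last such $t$, because $(\xi,\old)\notin C_0$. Since $(\xi,\old)\in C_{t+1}$, we have $(\xi,\new)\in C_t$. From $t$ on the monitor reads $(v_t,1)(v_{t+1},0)(v_{t+2},0)\dots$, so it accepts if and only if $\Phi$ holds at $t$.
\end{proof}

\begin{example}
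For $\vartheta$ in Example~\ref{ex:run}, the old and the new demand for $\cq{1}\Phi$ are incompatible. They go to different successors, each storing at most one clause. For $\theta$, every successor inherits all the clauses.
\end{example}

\subsection{Elimination phase}

View the graph as a parity game. \emph{Refuter} moves from states, \emph{Builder} moves from prestates, and Builder wins if the priorities are accepting. We eliminate the states from which Builder does not win. The tableau is \emph{open} if an initial state remains. Builder has a positional strategy that wins from all remaining states \cite{EJ}.

For $u>0$ we use the theorem of Calude et al.\ \cite{CJKLS} that parity games with $N$ vertices and at most $\log_2N$ priorities can be solved in time polynomial in $N$. A positional winning strategy is found by deleting Builder's edges one at a time, whenever this leaves the winning region unchanged.

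For \ATLp\ we have $u=0$, the priorities are $1$ and $2$, and the usual algorithm for B\"uchi games amounts to one elimination rule. Let $Z$ be the set of states still present, and put $Y_0=\emptyset$. Let $Y_{i+1}$ consist of those $s\in Z$ for which every prestate of $s$ has an edge into $Z$ that has priority $2$ or ends in $Y_i$. The states in $\bigcup_iY_i$ are \emph{realized}.

\medskip\noindent\textbf{Rule (ER).} Remove all unrealized states, and repeat until $Z$ is stable.

\medskip
When $Z$ is stable, Builder wins from $Z$ by using, at each $s$, the edges that first put $s$ into some $Y_{i+1}$. Conversely, suppose that $Z$ contains all winning states. From an unrealized state, Refuter can choose a prestate whose edges into $Z$ all have priority $1$ and end in unrealized states. By repeating this, Refuter wins unless Builder leaves $Z$, which also loses. So no winning state is ever removed.

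\section{Termination and soundness}\label{sec:sound}

Both phases terminate, since there are finitely many states and prestates.

\begin{theorem}[Soundness]
If $\eta$ is satisfiable, then its tableau is open.
\end{theorem}

\begin{proof}
Let $\M,y_0\models\eta$. Builder constructs a play $y_0y_1\dots$ of $\M$ along with the branch. The type $\Delta_0$ consists of the formulae of $cl$ true at $y_0$. For $t>0$, the type $\Delta_t$ consists of those of $cl^\circ$ true at $y_t$.

Builder attaches a witness to each demand. To $(\xi,\new)$ at time $t$ she attaches a witness for $\xi$ at $y_t$, to be applied to the histories beginning at $y_t$. The demand $(\xi,\old)$ at time $t$ inherits the witness, and its starting time, from the unique demand for $\xi$ in $C_{t-1}$.

Suppose that Refuter chooses $C_t$. The witnesses of its enforceable demands prescribe actions for disjoint coalitions. If $C_t$ has no unavoidable demand, complete these actions arbitrarily to a profile. If it has one, with coalition $B$, complete them to an action of $B$, and let the attached co-strategy supply the remaining actions. The resulting profile obeys all the witnesses in $C_t$. Let $y_{t+1}$ be its outcome.

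Consider a quantified $\xi\in\Delta_t$ with objective $\Phi$. The truth of $\Phi$ at $t$ depends only on membership of formulae of $cl$ in $\Delta_0$, and of nested formulae in the later types. Hence $\Phi$ holds at $t$ on the branch if and only if it holds on $y_ty_{t+1}\dots$ in $\M$. If $\xi$ is universal, it holds there because $\M,y_t\models\xi$. Under the hypothesis of Lemma~\ref{lem:branch}(ii), it holds there because this play is consistent with a witness for $\xi$. So the branch is good.
\end{proof}

\section{Completeness, model synthesis and complexity}\label{sec:compl}

\subsection{Completeness and model synthesis}

\begin{theorem}[Completeness]\label{thm:compl}
If the tableau is open, then $\eta$ has a model whose states are states of the tableau.
\end{theorem}

\begin{proof}
Let $\tau$ be a positional strategy that wins from an initial state $s_0$. The states of $\M$ are those reachable from $s_0$ under $\tau$. Each is labelled by the propositions in its type.

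At a state $s$, number the unavoidable demands $0,\dots,l-1$, and put $l'=\max(l,1)$. An action of an agent consists of a \emph{vote}, which is an enforceable demand or the symbol $*$, and a residue modulo $l'$. A profile $\sigma$ determines a set $C(\sigma)$ of demands:
\begin{itemize}
\item an enforceable demand is in $C(\sigma)$ if all members of its coalition vote for it;
\item the $j$th unavoidable demand is in $C(\sigma)$ if all agents outside its coalition vote $*$ and the residues of all agents add up to $j$.
\end{itemize}
This set is compatible. The outcome of $\sigma$ is $\tau(s,C(\sigma))$.

A coalition can put its enforceable demand into $C(\sigma)$ by voting for it. An unavoidable demand has a coalition $B\ne\Ag$. Given any action of $B$, the other agents can put this demand into $C(\sigma)$: they vote $*$, and one of them adjusts the sum.

We prove by induction on $\varphi$ that $\M,s\models\varphi$ whenever $\varphi$ is in the type of $s$. Constants, literals and Boolean connectives are handled by the definition of a type. Let $\xi$ be a quantified formula in the type of $s$, with objective $\Phi$. A play from $s$, together with profiles producing it, defines a path of the tableau that follows $\tau$. Prefixing a path from $s_0$ to $s$ that follows $\tau$ gives a good branch, in which the play starts at some position $t$.

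If $\xi$ is universal, then $\Phi$ holds at $t$ by Lemma~\ref{lem:branch}(i), for every play. Otherwise, take the strategy or co-strategy that puts $(\xi,\new)$ into $C(\sigma)$ at the first step and $(\xi,\old)$ at every later step. Each step makes the next demand available; on other histories the choice is arbitrary. For every consistent play, $\Phi$ holds at $t$ by Lemma~\ref{lem:branch}(ii).

By the induction hypothesis, each leaf with value $1$ is true on the corresponding suffix of the play. By monotonicity, the play satisfies $\Phi$ in $\M$. Thus $\M,s\models\xi$, and in particular $\M,s_0\models\eta$.
\end{proof}

\subsection{Complexity}

\begin{theorem}\label{thm:upper}
Let $\eta$ be an \ATLs\ formula of length $n$ with $u$ non-flat quantified subformulae, each of rank at most $w$. There is a bound
\[
N=2^{O(n)}\cdot P(\eta)\cdot(u+1)^{O(u2^w)}
\]
such that the procedure decides the satisfiability of $\eta$ in time $N^{O(1)}$, and builds a model with at most $N$ states if $\eta$ is satisfiable. In particular, it runs in 2EXPTIME.

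For \ATLp, the model has at most $2^{O(n)}P(\eta)$ states and the running time is $2^{O(n)}P(\eta)^2$.
\end{theorem}

\begin{proof}
There are $2^{O(n)}$ choices of $\Delta$, $O$ and the counter. A flat, nested, universal formula of width $k$ contributes at most $2^kD(k)\le2^{k+1}(D(k)-1)$ monitor states.

Consider any other flat formula. If it is non-universal, its monitor reads $b=1$ only from the initial state. If it is universal but not nested, it can belong only to the first type of a branch. In both cases it contributes $2^{O(\ell(\Phi))}$ states, by Lemma~\ref{lem:flat}. By \eqref{eq:sum}, the flat monitors together contribute $2^{O(n)}P(\eta)$.

If $u>0$, the other monitors contribute at most $2^{5u2^w}$. The record of Lemma~\ref{lem:comb} contributes at most $(u+1)^{(u+1)2^{w+1}}$. This gives the bound on the number of states.

Every node has $2^{O(n)}$ outgoing edges. Each is computed in time $2^{O(n)}$, with monotone functions stored as truth tables. For $u>0$ there are $O(u2^w)$ priorities. After moving priorities to vertices and padding the game to at least $2^{O(u2^w)}$ vertices, the algorithm of \cite{CJKLS} takes time $N^{O(1)}$. For $u=0$, each round of (ER) takes time linear in the size of the graph, by backward propagation, and each round but the last removes a state. On a random access machine this gives $2^{O(n)}P(\eta)^2$.

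If $\eta$ has $h$ quantifiers, then $h|\Ag|\le n$. Each state of the model in Theorem~\ref{thm:compl} therefore has at most $(2h+1)^{2|\Ag|}=2^{O(n)}$ profiles, and the whole transition table can be written within the stated time. Finally, $D(k)\le2^{2^k}$ gives $N\le2^{2^{O(n)}}$.
\end{proof}

\begin{corollary}\label{cor:exp}
Satisfiability is in EXPTIME for every class of formulae in which the flat, nested, universal subformulae have width $O(\log n)$ and the non-flat ones have rank $O(\log n)$.
\end{corollary}

Bounded Boolean depth implies bounded width, so this includes the EXPTIME fragments of \cite{CDG}. It also includes all \ATLp\ formulae in which no universal quantifier lies under a temporal operator.

\section{Optimality}\label{sec:lower}

All lower bounds use a single agent. A model is then a transition system in which every state has a successor, and we write $\All=\cq{\emptyset}$ and $\Ex=\cq{1}$.

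We describe formulae by rules of the form ``every reachable state with such data has a successor with such data''. The data are coded by propositions. A rule is written with formulae $\Ex\Psi$, where $\Psi$ is a Boolean combination of literals and $\X$-literals, and the conjunction of the rules is placed under one outer $\All\Box$. None of these quantifiers contributes to $P(\eta)$ or to $u$. Equality, inclusion, order and increment of bit vectors are expressible by formulae of linear length.

\subsection{Model size for \ATLp}

The following construction stores a family of sets in universal obligations, and reads it through side branches as in \cite{JL}. Obligations indexed by sets of half size occur in \cite{AHKLL}. An obligation can only forbid behaviour, so we also count the sets outside the family. This is reminiscent of inductive counting \cite{Immerman,Szel}.

\begin{theorem}\label{thm:size}
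For all $k_1,\dots,k_r\ge1$ there is a satisfiable \ATLp\ formula $\eta$ of length $O(r\sum_jk_j)$, with $P(\eta)=\prod_j(D(k_j)-1)$, all of whose models have at least $P(\eta)$ states.
\end{theorem}

\begin{proof}
Let $K$ be the disjoint union of sets $K_j$ of size $k_j$. Identify subsets of $K$ with binary numbers, so that $S\subsetneq T$ implies $S<T$. Let $X$ be the family of non-empty sets contained in a single $K_j$, and write $\preceq$ for inclusion. The number of upward closed subfamilies of $X$ is $\prod_j(D(k_j)-1)$.

A state has an \emph{address} $S\subseteq K$, coded by propositions $a_i$, and a counter $c$ of $|K|$ bits. Its \emph{mode} is $\wri$, $\mk$, $\rd$ or $\ts$, meaning that exactly this one of four propositions is true. The root is a write state with $(S,c)=(K,0)$. The rules are as follows.
\begin{enumerate}
\item[(R1)] A write state with $\emptyset\ne S\notin X$ has a write successor $(S-1,c)$.
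\item[(R2)] A write state with $S\in X$ has a write successor $(S-1,c+1)$. It also has either a mark successor $(S,c)$, or a test successor whose address $T\in X$ satisfies $T\succ S$.
\item[(R3)] A mark state has a write successor $(S-1,c)$.
\item[(R4)] A read state, and a write state with $S=\emptyset$, has a test successor with address $S$. If $c>0$, it also has a read successor $(T,c-1)$ with $T\in X$ and $T>S$.
\item[(R5)] A test state has a test successor with the same address.
\item[(R6)] A mark state whose address meets $K_j$ satisfies
\[
\All\bigvee_{i\in K_j}\bigl(a_i\land\Box\neg(\ts\land a_i)\bigr).
\]
\end{enumerate}
The formulae in (R6) are the only nested universal ones, and their widths are $k_1,\dots,k_r$. Membership in $X$ is expressible in length $O(r|K|)$. So the length and $P(\eta)$ are as stated. We use only the following property of the obligation in (R6).

\begin{quote}
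$(*)$ Let a play start at a mark state with address $S\in X$. Suppose that it contains test states, all with the same address $T$. Then it violates the obligation if and only if $S\preceq T$.
\end{quote}

\emph{Satisfiability.} Build a tree from the root, and let $F$ be the family of addresses marked on the path so far. At a write state $(S,c)$ we maintain that $F$ is upward closed and that $c$ counts the $T\in X\setminus F$ with $T>S$. In (R2), use a test successor if some $T\in X\setminus F$ satisfies $T\succ S$, and the mark successor otherwise. This keeps $F$ upward closed. After the address $\emptyset$ is reached, let the read states list $X\setminus F$ in increasing order. Add only the successors that the rules require.

Every play ends in test states with a single address $T\in(X\setminus F)\cup\{\emptyset\}$. No $S\in F$ satisfies $S\preceq T$, so (R6) holds by $(*)$.

\emph{Size.} Take any model and any upward closed $F\subseteq X$. We construct a path from the root through write and mark states. At a write state with $S\notin F$, take the write successor given by (R1) or (R2).

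At a write state with $S\in F$, we claim that there is a mark successor $(S,c)$. Otherwise (R2) gives a test successor with an address $T\succ S$ in $X$. Then $T\in F$ and $T>S$, so our path has already visited a mark state with address $T$. Continuing from the test successor by (R5) contradicts $(*)$. We pass through the mark successor and apply (R3).

The path ends in a write state $s_F$ with address $\emptyset$ and counter $|X\setminus F|$, having marked every member of $F$. For a state $s$, let $G(s)$ be the set of addresses in $X$ of the read states reachable from $s$ through read states. By (R4), $|G(s_F)|\ge|X\setminus F|$. By (R4), (R5) and $(*)$, $G(s_F)$ is disjoint from $F$. Hence $G(s_F)=X\setminus F$, and distinct families $F$ give distinct states $s_F$.
\end{proof}

\subsection{Running time for \ATLp}

We refine the reduction of Johannsen and Lange \cite{JL} so that width $k+2$ handles a tape of $s(k)=\binom{k}{\lfloor k/2\rfloor}$ cells. Configurations are numbered modulo three, as in \cite{Weber}.

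\begin{theorem}\label{thm:time}
\begin{enumerate}
\item There is $\varepsilon>0$ such that no deterministic algorithm decides \ATLp\ satisfiability in time $2^{\mathrm{poly}(n)}P(\eta)^\varepsilon$.
\item If $\kappa(n)/\log n\to\infty$, then satisfiability is not in EXPTIME for the \ATLp\ formulae whose nested universal subformulae have width at most $\kappa(n)$.
\end{enumerate}
\end{theorem}

\begin{proof}
By the time hierarchy theorem, some language $L$ is decidable in time $2^{O(s(k))}$ but not in time $O(2^{s(k)})$, where $k$ is the input length. We may disregard short inputs. Deterministic time $2^{O(s)}$ equals alternating space $s$ \cite{CKS}. So $L$ is accepted by an alternating machine with one tape of $s(k)$ cells, all of whose computations halt.

Give each configuration two successors, numbered $0$ and $1$, and let halting configurations repeat forever. An input is then accepted if and only if the existential player can avoid the rejecting state forever. Let the content of a cell include the control state if the head is there. The content of a cell in successor $b$ is a function $\mathrm{next}_b(\omega)$ of the window $\omega$ of three cells around it, with a special symbol beyond the borders.

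We address the cells by the subsets of $\{1,\dots,k\}$ of size $\lfloor k/2\rfloor$, in colexicographic order. The successor relation of this order has a formula of length $O(k^3)$. There are \emph{cell states} and \emph{test states}. Each carries an address, a window, a phase in $\mathbb Z_3$, a bit $b$, a control state $q$ and an initial flag. For an input $x$ of length $k$, the formula $\eta_x$ imposes these rules.
\begin{enumerate}
\item[(T1)] The root is a flagged cell state with the first address. At a flagged cell state, the middle of the window is the content of that cell in the initial configuration on $x$.
\item[(T2)] At a cell state, $q$ is not rejecting, and it agrees with the middle of the window if the head is there. The windows at the first and last address show the borders.
\item[(T3)] A cell state whose address is not the last has a cell successor with the next address, the window shifted by one, and the other data unchanged.
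\item[(T4)] A cell state with the last address has an unflagged cell successor with the first address, the next phase and bit $b$. This is required for both $b$ if $q$ is universal, and for some $b$ otherwise.
\item[(T5)] Every cell or test state has a test successor with the same data.
\item[(T6)] A cell state with window $\omega$ and phase $p$ satisfies
\begin{align*}
\All\Bigl(\ &\bigvee_{i\le k}\bigl(a_i\land\Box\neg(\ts\land a_i)\bigr)\ \lor\ \Diamond(\mathrm{phase}=p+2)\\
&\lor\ \Box\neg(\ts\land\mathrm{phase}=p+1\land\mathrm{wrong}_\omega)\Bigr).
\end{align*}
\end{enumerate}
Here $\mathrm{wrong}_\omega$ says that the middle of a state's own window differs from $\mathrm{next}_b(\omega)$, where $b$ is its own bit.

In a model, (T3) and (T4) produce successive blocks of cell states, each spelling a tape. Take the play from the cell with address $S$ in one block to the cell with address $S$ in the next, and then through test states forever. It falsifies the first two parts of (T6), so it satisfies the third. By induction, the blocks spell successive configurations. By (T2) and (T4), the existential player avoids rejection.

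Conversely, unfold a winning strategy into a tree with exactly the required successors. Consider a play from a cell state with address $S$ and phase $p$ that never reaches phase $p+2$. It ends in the test states of some address $T$, in the same block or the next. In the same block the third part of (T6) holds, because the phase is $p$. In the next block the third part holds if $T=S$. If $T\ne S$, then $S\not\subseteq T$ and the first part holds. Thus $\eta_x$ is satisfiable if and only if $x\in L$.

The formula $\eta_x$ is computable in time polynomial in $k$. It has a constant number of nested universal subformulae, each of width $k+2$. By \eqref{eq:kleitman}, $P(\eta_x)\le2^{Cs(k)}$ for a constant $C$. An algorithm as in part~1 with $\varepsilon=1/(2C)$ would decide $L$ in time $2^{\mathrm{poly}(k)+s(k)/2}$, a contradiction.

For part~2, suppose that time $2^{n^c}$ suffices. Pad $\eta_x$ with conjuncts $\top$ to a length $n=\Theta(2^{k/(2c)})$. For large $k$ we have $\kappa(n)\ge k+2$, so $L$ is decided in time $2^{O(2^{k/2})}$. This is again a contradiction.
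\end{proof}

The logarithmic bound on width in Corollary~\ref{cor:exp} is therefore the threshold for EXPTIME.

\subsection{Model size for \ATLs}

The second part of the next theorem adapts the factorial lower bound on memory in infinite games of Dziembowski, Jurdzi\'nski and Walukiewicz \cite{DJW}.

\begin{theorem}\label{thm:star}
Let $w\ge3$ and $u\ge2$. There are satisfiable \ATLs\ formulae with $P(\eta)=1$, whose non-flat quantified subformulae have rank at most $w$, of each of the following kinds:
\begin{enumerate}
\item length $O(w)$, one non-flat subformula, and no model with fewer than $2^{2^{w-1}-1}$ states;
\item length $O(u2^w)$, $u$ non-flat subformulae, and no model with fewer than $(u!)^{2^{w-2}-1}$ states.
\end{enumerate}
\end{theorem}

\begin{proof}
\emph{Part 1.} Use the construction of Theorem~\ref{thm:size} with $r=1$ and $k_1=w-1$, taking $\preceq$ to be equality. Put $\beta_i=\Diamond(\ts\land a_i)$, and replace (R6) by the separate conjunct
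\[
\All\Box\Bigl(\mk\to\bigvee_{i\in K}\bigl((a_i\land\du\beta_i)\lor(\neg a_i\land\beta_i)\bigr)\Bigr),
\]
which has rank $w$. The disjunction satisfies $(*)$, and the proof applies unchanged. Now all $2^{|X|}$ subfamilies of $X$ are upward closed, and $|X|=2^{w-1}-1$.

\emph{Part 2.} Put $l=w-2$ and $d=2^l-1$. A state carries a register of $ul$ bits, read as a vector $h\in\{0,\dots,d\}^u$, and a clock with values $0,\dots,ul$. The clock is $0$ at the root. A state with clock below $ul$ has, for each bit $\beta$, a successor in which the clock is incremented and $\beta$ is shifted into the register. A state with clock $ul$ is a \emph{decision state}. Exactly these states satisfy a proposition $E_0$, and each has a successor with clock $0$.

We also use propositions $z_1,\dots,z_u$, subject to $z_{j+1}\to z_j$. Put $y_j=z_j\land\neg z_{j+1}$, with $z_{u+1}=\bot$. At most one $y_j$ holds at a decision state, and we call this $j$ its \emph{answer}.

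Fix $j$, and let $x_1,\dots,x_l$ be the bits of $h_j$, most significant first. Define
\[
E_i=E_{i-1}\land\bigl(x_i\lor\Box\du(E_{i-1}\land x_i)\bigr),\qquad
\Psi_j=\Box\Diamond(E_l\land y_j).
\]
The objective $\Psi_j$ has rank $l+2=w$ and length $O(2^l)$. Let $\eta$ consist of the rules above and the conjuncts $\All\Psi_j$ for $j\le u$.

Consider a play with infinitely many decision states, and let $H_j$ be the limit superior of $h_j$ over them. We claim that, at all sufficiently late positions, $E_i$ holds exactly at the decision states where $h_j$ and $H_j$ agree in their first $i$ bits. Assume this for $i-1$. If the $i$th bit of $H_j$ is $1$, then $E_{i-1}\land x_i$ recurs, so the $\Box$-formula is false and $E_i$ reduces to $E_{i-1}\land x_i$. If it is $0$, then $E_{i-1}\land x_i$ is eventually always false, and $E_i$ reduces to $E_{i-1}$. This proves the claim. Thus $\Psi_j$ says that infinitely many decision states have $h_j=H_j$ and answer $j$.

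To satisfy $\eta$, build a tree and keep along each path a queue of all pairs $(j,c)$ with $j\le u$ and $c\le d$. At a decision state, take the first pair in the queue of the form $(j,h_j)$, answer $j$, and move this pair to the end. A pair that is available infinitely often is taken infinitely often, so every $\Psi_j$ holds.

Now take any model. For each reachable state with clock $0$ and each vector $h$, fix a path to a decision state with register $h$, followed by a step to a state with clock $0$. Call this the \emph{move} $h$. We prove by induction on $\sum_jh_j$ that a non-empty set $Z$ of such states, closed under all moves $h'\le h$, has at least
\[
M(h)=\frac{(h_1+\dots+h_u)!}{h_1!\cdots h_u!}
\]
elements. This is clear for $h=0$.

For $h_j>0$, let $h^{(j)}$ be $h$ with its $j$th entry decreased by one. Let $Z_j$ consist of those $s\in Z$ such that the move $h$ has answer $j$ at every state reachable from $s$ by zero or more moves $h'\le h^{(j)}$. The sets $Z_j$ are pairwise disjoint, and $Z_j$ is closed under the moves $h'\le h^{(j)}$.

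If $Z_j$ were empty, we could build a play consisting of moves $h'\le h^{(j)}$ and infinitely many moves $h$ without answer $j$. That play would violate $\Psi_j$. So $Z_j\ne\emptyset$, and
\[
|Z|\ge\sum_{j:\,h_j>0}M(h^{(j)})=M(h).
\]
Taking all reachable states with clock $0$ gives at least $M(d,\dots,d)\ge(u!)^d$ states.
\end{proof}

Both bounds are $(u+1)^{\Omega(u2^w)}$, the first when $u$ is bounded. The factor $2^{O(n)}$ is negligible against the first as $w$ grows, and against the second as $u$ grows. Hence the exponent $O(u2^w)$ in Theorem~\ref{thm:upper} cannot be replaced by $o(u2^w)$, whichever parameter tends to infinity.

\section{Concluding remarks}\label{sec:concl}

The doubly exponential cost of \ATLp\ has a single source. Obligations of a nested universal quantifier cannot be sent to different successors, so a state has to remember their conjunction. The number of these conjunctions is a Dedekind number, and it gives the worst-case model size up to a singly exponential factor. The tableau of \cite{CDG} and the automata of \cite{Schewe} are optimal for the complexity class, but their analyses do not separate this quantifier from the others.

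Two constants remain undetermined. For deciding \ATLp\ satisfiability, the best exponent of $P(\eta)$ lies between some $\varepsilon>0$ and $2$. For \ATLs, our bounds on model size agree only up to a constant factor in the exponent. We have not implemented the method and make no claim about its performance in practice.

\end{document}
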